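\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{algpseudocode}
\usepackage{algorithm}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}{\operatorname{TV}}

\title{Random walks on a counting lattice converge to single-particle quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}

This paper constructs a local, integer-valued random walk and proves that its arrival frequencies converge to the probabilities of quantum mechanics (QM), for a single particle with any initial state and any local unitary dynamics given by rational data. Particles are emitted one at a time and carry two bits. Lattice sites count the particles that cross them and exchange nothing else. No prior training of the lattice is assumed. On an initially blank lattice with $T$ time steps and $W$ channels per step, the expected error after $N$ emissions is $O(T^2\sqrt{W/N})$, which is the worst-case sampling error of QM itself up to the factor $T^2$. Schr\"odinger's equation with arbitrary smooth scalar and vector potentials is retrieved on a torus of any dimension. Finally, every model in which only particles carry information is shown to need of order $W/\varepsilon^2$ emissions, in the worst case, to regain an accuracy $\varepsilon$ after the apparatus changes. This bound is sharp, and the two-bit walk attains it up to a factor $T^4\log(T/\varepsilon)$.

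\section{Introduction}

An interference pattern builds up even when particles cross an apparatus one by one. A particle with a definite trajectory can take part in such a pattern if it responds to traces left by its predecessors. It is natural to ask how much of quantum mechanics (QM) this mechanism can reproduce, and how many predecessors it needs.

Sciarretta \cite{s13} proposed a model of this kind, in which an integer-valued random walk exchanges counters with the sites of a spacetime lattice. He obtained the large-time fringes of free particles emitted in phase by point sources. The derivation replaces random quantities by their steady-state values, and the interference simulations assume a lattice that is already trained. Later versions add source phases, quadratic potentials and further special cases \cite{s17}, as well as spin \cite{s19}.

In this paper that setting is kept and the rules are replaced. One rule now covers every local unitary dynamics, at every time step and from every initial content of the lattice. Convergence is proved for the actual stochastic process, training included, with an explicit error bound that is polynomial in the size of the lattice. No lower bound on the quantum probabilities is assumed, so dark fringes are allowed. A lower bound on the training time is also proved for all models of this kind.

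The closest earlier approach is the event-by-event simulation of De Raedt, Michielsen and co-workers \cite{dlm,book}, which has been applied to quantum walks \cite{willsch}. There, a beam splitter estimates the frequencies at its inputs, takes their square roots, applies its unitary matrix, and routes particles according to the squared result. That idea is borrowed here. In those models the particles carry real-valued vectors, and agreement with QM on networks is established by simulation. To my knowledge, no error bound for general networks has been proved for them, or for the models of \cite{s13,s17,s19}. The rule below differs in that a site also keeps account of what it has sent out. This is what allows one to prove that errors do not grow exponentially along the walk.

Other random motions reproduce quantum probabilities exactly, but their transition probabilities are computed from the solution to be reproduced \cite{nelson,andrade,yamagami}. The boxes-and-balls model of \cite{saha} uses occupation numbers, but it moves a whole population at once and attaches a real phase to each box. Classical field models handle arbitrary potentials \cite{wetterich}, with a field rather than a particle as the object that propagates. The delayed response of memory models was proposed as a test in \cite{proposal} and looked for in \cite{brida}, for one particular model.

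Three ideas in the proofs come from elsewhere. Steering along an accumulated deficit goes back to Blackwell \cite{blackwell}. Tuning a learning rule so that each of $T$ stages loses only a factor $1+O(1/T)$ appears in \cite{jin}. The lower bound is a hypercube argument in the manner of Assouad \cite{assouad}.

Section~\ref{sec:lattice} defines the lattice and Sect.~\ref{sec:motion} the rules of motion. Section~\ref{sec:interf} derives Born's rule and Schr\"odinger's equation, with error bounds. Section~\ref{sec:training} determines the cost of training, and Sect.~\ref{sec:disc} discusses the limits of the results.

\section{The lattice: channels and settings}\label{sec:lattice}

As in \cite{s13}, a \emph{site} is a pair $v=(\xi,\tau)$, where $\xi$ is a point of a finite $d$-dimensional lattice and $\tau\in\{1,\dots,T\}$ is the \emph{age}, that is, the number of steps since emission. A \emph{channel} of age $\tau$ leads from a site $(\xi,\tau)$ to a site $(\xi+\upsilon,\tau+1)$, with $\upsilon\in\{-1,0,1\}^d$. Channels of age $0$ leave the source, and channels of age $T$ end on detectors. There are at most $W$ channels of each age.

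The apparatus is described by a \emph{setting}. This consists of a nonzero integer vector $g$, indexed by the channels of age $0$, and of a rational matrix $R_v$ at each site. The matrix maps the incoming channels of $v$ to its outgoing channels and satisfies
\begin{equation}
 R_v^{\mathsf T}R_v=I .
\end{equation}
A site has access to its own matrix only. The predictions of QM are
\begin{equation}
 \psi_0=\frac{g}{\|g\|},\qquad
 \psi_\tau|_{\mathrm{out}(v)}=R_v\,\psi_{\tau-1}|_{\mathrm{in}(v)},\qquad
 P_\tau(j)=\psi_\tau(j)^2 ,
 \label{eqn:qm}
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Equation (\ref{eqn:qm}) serves for comparison and is not solved by the model.

Real amplitudes are no restriction. A complex mode is represented by two parallel channels, for its real and imaginary parts. Unitary matrices then become orthogonal, and the two probabilities add up to the squared modulus. Irrational data can be approximated: rational orthogonal matrices are dense, and changing every matrix by $\delta$ in operator norm changes $\psi_\tau$ by at most $\tau\delta$. The \emph{standard ring} is the one-dimensional periodic lattice with $\ell$ positions and one complex mode for each of the three velocities, so that $W=6\ell$.

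Distributions are compared through the total variation and Hellinger distances,
\begin{equation}
 \TV(p,p'):=\tfrac12\sum_j|p_j-p'_j|\ \le\ h(p,p'):=\big\|\sqrt p-\sqrt{p'}\big\| .
\end{equation}

\section{Motion on the lattice}\label{sec:motion}

The rules contain the constants
\begin{equation}
 Q:=6T,\qquad B:=8Q^2,\qquad \lambda:=\frac1Q,\qquad \beta:=\frac{B}{B+1},
\end{equation}
which do not depend on the setting.

\subsection{Particle dynamics}

Each site holds a \emph{register} $G_v$, made of one integer per outgoing channel. A particle at $v$ leaves through channel $j$ with probability
\begin{equation}
 \frac{G_v(j)^2}{\|G_v\|^2},
 \label{eqn:move}
\end{equation}
and takes the sign of $G_v(j)$ with it. If $G_v=0$, the vector $(1,\dots,1)$ is used in its place, so that a blank lattice produces an unbiased random walk. The source applies the same rule to $g$.

Besides its position, age and last step, a spinless particle thus carries two bits: its sign, and which of two parallel channels it occupies. Only one particle is on the lattice at a time.

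\subsection{Lattice dynamics}

Emissions are grouped into consecutive \emph{batches}, whose sizes are fixed in advance and satisfy
\begin{equation}
 1\le L_k\le L_{k+1}\le(1+1/B)L_k .
 \label{eqn:sizes}
\end{equation}
During a batch the registers do not change. For each of its channels $j$, a site keeps the sum $n_j$ of the signs of the particles that use it. At the end of the batch it sets
\begin{equation}
 G_v\leftarrow\Big[\,\beta G_v+R_v\rt\big(n|_{\mathrm{in}(v)}\big)-(1-\lambda)\rt\big(n|_{\mathrm{out}(v)}\big)\Big]
 \label{eqn:update}
\end{equation}
and clears these tallies. Here $\rt(n):=\sgn(n)\lfloor\sqrt{|n|}\rfloor$ and $[\cdot]$ is rounding to a nearest integer, both taken componentwise. The register is therefore a slowly decaying account, credited with what arrives and debited with what leaves.

A site recognizes the end of a batch from an iteration counter, much as the sites of \cite{s13} count the lifetime of their traces. The whole model is summarized in Algorithm~\ref{alg}.

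\begin{algorithm}
\caption{The counting walk.}\label{alg}
\begin{algorithmic}[1]
\For{batch $k=1,2,\dots$}
\For{particle $1$ to $L_k$}
\State draw a channel of age $0$ and a sign from $g$
\For{age $1$ to $T$}
\State add the sign to the tally of the incoming channel
\State draw the outgoing channel and the new sign by (\ref{eqn:move})
\State add the new sign to the tally of the outgoing channel
\EndFor
\EndFor
\State each site applies (\ref{eqn:update}) and clears its tallies
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Interference}\label{sec:interf}

In this section the setting is fixed and the initial registers are arbitrary. Their size is measured by
\begin{equation}
 \Gamma:=\max_\tau\Big(\sum_{v\text{ of age }\tau}\|G_v\|^2\Big)^{1/2},
\end{equation}
which vanishes for a blank lattice.

\subsection{Mechanism at a single site}

For batch $k$ and a channel $j$ of age $\tau$, define
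\begin{equation}
 s^k_\tau(j):=\sgn(n_j)\sqrt{|n_j|/L_k}.
\end{equation}
All the particles of a batch that use a given channel have the same sign. Hence $s^k_\tau(j)^2$ is the fraction of the batch that uses $j$. The aim is to show that $s^k_\tau$ approaches $\psi_\tau$.

Fix a site $v$ of age $\tau$ with $m_v$ outgoing channels. Let $G^k$ be its register after batch $k$, and $u_k$ the unit vector along the vector used in (\ref{eqn:move}) during batch $k$. Put
\begin{equation}
 x_k:=R_v\,s^k_{\tau-1}|_{\mathrm{in}(v)},\qquad
 y_k:=\|x_k\|u_k,\qquad
 o_k:=s^k_\tau|_{\mathrm{out}(v)} .
\end{equation}
These are the transformed input, the intended output and the actual output.

The site is visited $L_k\|x_k\|^2$ times. Given this number and the earlier batches, the count on channel $j$ is binomial with mean $L_ky_k(j)^2$, and its variance does not exceed its mean. Since $(\sqrt a-\sqrt b)^2\le(a-b)^2/b$ for $b>0$, and since $o_k(j)$ and $y_k(j)$ never have opposite signs,
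\begin{equation}
 E\|o_k-y_k\|^2\le m_v/L_k .
 \label{eqn:sampling}
\end{equation}

With $F_k:=\beta^{-k}G^k$ and $\omega_k:=\beta^{-k}\sqrt{L_k}$, the rule (\ref{eqn:update}) reads
\begin{equation}
 F_k=F_{k-1}+\omega_k\big(x_k+z_k-(1-\lambda)y_k\big),\quad
 F_{k-1}=\|F_{k-1}\|u_k,\quad y_k=\|x_k\|u_k .
 \label{eqn:rec}
\end{equation}
The noise $z_k$ is the sum of $(1-\lambda)(y_k-o_k)$ and three rounding errors. There are at most $m_v$ incoming channels, so these errors have total norm at most $(1+1+\frac12)\sqrt{m_v/L_k}$. By (\ref{eqn:sampling}) and Minkowski's inequality,
\begin{equation}
 E\|z_k\|^2\le(7/2)^2\,m_v/L_k .
 \label{eqn:noise}
\end{equation}
Moreover, (\ref{eqn:sizes}) and $(1+1/B)^{3/2}\le1+2/B$ give
\begin{equation}
 \omega_{k+1}\le(1+\lambda^2/4)\,\omega_k .
 \label{eqn:weights}
\end{equation}

The central fact is the following deterministic inequality. \emph{Let $0<\lambda\le1/2$, and let (\ref{eqn:rec}) and (\ref{eqn:weights}) hold with positive weights $\omega_k$ and unit vectors $u_k$. Then, for every vector $\phi$ and every $K$, with sums over $1\le k\le K$,}
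\begin{equation}
\begin{split}
 (1-\lambda)\sum\omega_k\|y_k-\phi\|^2\le{}&(1+3\lambda)\sum\omega_k\|x_k-\phi\|^2+\frac7\lambda\sum\omega_k\|z_k\|^2\\
 &+4\|\phi\|\,\|F_0\|+\frac4\lambda\,\omega_1\|\phi\|^2 .
\end{split}
\label{eqn:site}
\end{equation}
Thus a site amplifies the error by at most $1+O(\lambda)$, although it does not know the target $\phi$ and its traffic may be sparse or irregular. A fixed factor larger than one would only yield bounds exponential in $T$.

To prove (\ref{eqn:site}), write
\[
 a:=\|\phi\|,\quad r_k:=\|x_k\|=\|y_k\|,\quad \delta_k:=r_k-a,\quad b_k:=x_k+z_k,\quad f_k:=\|F_k\|,
\]
and set $\mathcal X:=\sum\omega_k\|x_k-\phi\|^2$ and $\mathcal Z:=\sum\omega_k\|z_k\|^2$. Every error splits into a radial and an angular part,
\begin{equation}
 \|x-\phi\|^2=(\|x\|-a)^2+\alpha(x),\qquad \alpha(x):=2\big(a\|x\|-\langle x,\phi\rangle\big)\ge0 .
 \label{eqn:split}
\end{equation}
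The radial parts of $x_k$ and $y_k$ are both $\delta_k^2$, because particles are conserved. For the angular parts, let
\[
 S_k:=\sum_{i\le k}\omega_i\big(\|b_i\|-(1-\lambda)r_i\big),\qquad S_0:=0 .
\]
Summing (\ref{eqn:rec}) and taking the scalar product with $\phi$ gives
\begin{equation}
\begin{split}
 (1-\lambda)\sum\omega_k\alpha(y_k)-\sum\omega_k\alpha(b_k)&=2\langle F_K-F_0,\phi\rangle-2aS_K\\
 &\le2a(f_K-S_K)+2af_0 .
\end{split}
 \label{eqn:balance}
\end{equation}

The next step bounds $f_K-S_K$. Since $y_k$ is parallel to $F_{k-1}$,
\[
 f_k\le\big|f_{k-1}-(1-\lambda)\omega_kr_k\big|+\omega_k\|b_k\| .
\]
If $f_{k-1}\ge(1-\lambda)\omega_kr_k$, it follows that $f_k-S_k\le f_{k-1}-S_{k-1}$. Otherwise, $f_k-S_k\le2\omega_kr_k-S_{k-1}$. By induction,
\begin{equation}
 f_K-S_K\le\max\Big\{f_0,\ \max_{k\le K}\,(2\omega_kr_k-S_{k-1})\Big\}.
 \label{eqn:max}
\end{equation}
Now $\|b_i\|-(1-\lambda)r_i\ge\lambda a+\lambda\delta_i-\|z_i\|$, and the inequality of arithmetic and geometric means gives
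\[
 2ar_k\le\Big(2+\frac1\lambda\Big)a^2+\lambda\delta_k^2,\qquad
 -a\big(\lambda a+\lambda\delta_i-\|z_i\|\big)\le-\frac\lambda2a^2+\lambda\delta_i^2+\frac{\|z_i\|^2}{\lambda}.
\]
As $2+1/\lambda\le2/\lambda$ and $\sum\omega_k\delta_k^2\le\mathcal X$, one finds
\[
 a(2\omega_kr_k-S_{k-1})\le\frac{2a^2}\lambda\Big(\omega_k-\frac{\lambda^2}4\sum_{i<k}\omega_i\Big)+\lambda\mathcal X+\frac{\mathcal Z}\lambda .
\]
Summing (\ref{eqn:weights}) shows that the large parenthesis is at most $\omega_1$. Therefore (\ref{eqn:max}) yields
\begin{equation}
 a(f_K-S_K)\le af_0+\frac{2a^2\omega_1}\lambda+\lambda\mathcal X+\frac{\mathcal Z}\lambda .
 \label{eqn:stock}
\end{equation}

Finally, (\ref{eqn:split}) together with $|\,\|b_k\|-r_k|\le\|z_k\|$ and $|\delta_k|\le\|x_k-\phi\|$ gives
\begin{equation}
\begin{split}
 \alpha(b_k)-\alpha(x_k)&\le4\|x_k-\phi\|\,\|z_k\|+\|z_k\|^2\\
 &\le\lambda\|x_k-\phi\|^2+(4/\lambda+1)\|z_k\|^2 .
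\end{split}
 \label{eqn:perturb}
\end{equation}
Insert (\ref{eqn:stock}) and (\ref{eqn:perturb}) into (\ref{eqn:balance}), add the radial parts, and use $6/\lambda+1\le7/\lambda$. This proves (\ref{eqn:site}).

\subsection{Ensembles of Particles}

\subsubsection{Batches}

\emph{For every setting, all initial registers, every age $\tau$ and every $K\ge B$,}
\begin{equation}
 \frac1B\sum_{k=K-B+1}^{K}E\|s^k_\tau-\psi_\tau\|^2\le\frac{150\,BW}{L_K}+3\beta^K\,\frac{\sqrt{L_1}+\Gamma/Q}{\sqrt{L_K}} .
 \label{eqn:main}
\end{equation}
The first term is the counting noise and the second is the fading memory of the initial state.

To derive (\ref{eqn:main}), put
\[
 \mathcal E_\tau:=\sum_{k\le K}\omega_kE\|s^k_\tau-\psi_\tau\|^2,\qquad
 \Theta:=\sum_{k\le K}\frac{\omega_k}{L_k},\qquad
 J:=87QW\Theta+4\Gamma+4Q\omega_1 .
\]
Apply (\ref{eqn:site}) at each site of age $\tau$, with $\phi=\psi_\tau|_{\mathrm{out}(v)}$, then sum over these sites and take expectations. Since every $R_v$ is an isometry, the first sum on the right becomes $\mathcal E_{\tau-1}$. By (\ref{eqn:noise}), the noise term is at most $86QW\Theta$. Since $\|\psi_\tau\|=1$, the Cauchy--Schwarz inequality bounds the last two terms by $4\Gamma+4Q\omega_1$. By convexity,
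\[
 \|o_k-\phi\|^2\le\frac{\|y_k-\phi\|^2}{1-\lambda}+\frac{\|o_k-y_k\|^2}\lambda ,
\]
and by (\ref{eqn:sampling}) the last term contributes at most $QW\Theta$. Consequently,
\begin{equation}
 \mathcal E_\tau\le\frac{1+3\lambda}{(1-\lambda)^2}\,(\mathcal E_{\tau-1}+J)\le e^{1/T}(\mathcal E_{\tau-1}+J).
\end{equation}
The estimate (\ref{eqn:sampling}) also holds at the source, so $\mathcal E_0\le W\Theta\le J$. Hence $\mathcal E_\tau\le e(T+1)J\le QJ$.

By (\ref{eqn:sizes}), consecutive terms of $\Theta$ grow by a factor at least $(1+1/B)^{1/2}$, so $\Theta\le3B\omega_K/L_K$. Also $\omega_K/\omega_k\le e^{3/2}<9/2$ for the last $B$ batches. The left-hand side of (\ref{eqn:main}) is therefore at most
\[
 \frac{9QJ}{2B\omega_K}\le\frac{1175\,Q^2W}{L_K}+\frac94\cdot\frac{\omega_1+\Gamma/Q}{\omega_K},
\]
and (\ref{eqn:main}) follows from $B=8Q^2$ and $\omega_1=(1+1/B)\sqrt{L_1}$.

The bound also applies to individual particles. Let $q_{n,\tau}$ be the distribution of the channel of particle $n$ at age $\tau$, conditional on the channels followed by all earlier particles. If $n$ belongs to batch $k$, then $q_{n,\tau}(j)$ is the expectation of $s^k_\tau(j)^2$ given the earlier batches. Since $h^2$ is convex in each argument,
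\begin{equation}
 E\,h(q_{n,\tau},P_\tau)^2\le E\|s^k_\tau-\psi_\tau\|^2 .
 \label{eqn:single}
\end{equation}

\subsubsection{Born's rule}

Let the batches grow according to
\begin{equation}
 L_1=B,\qquad L_{k+1}=L_k+\lfloor L_k/B\rfloor .
 \label{eqn:growth}
\end{equation}
Let $\nu_{N,\tau}$ be the frequency distribution of the first $N$ particles over the channels of age $\tau$, with no particle discarded. \emph{For every setting, all initial registers and every age, $q_{N,\tau}$ and $\nu_{N,\tau}$ converge to $P_\tau$ almost surely. Moreover, for every $N\ge1$,}
\begin{equation}
 E\,\TV(\nu_{N,\tau},P_\tau)\le200\,B\sqrt{\frac{W+\Gamma/B}{N}} .
 \label{eqn:born}
\end{equation}
This is obtained by summing (\ref{eqn:main}) over the batches, see Appendix~\ref{app:born}.

For a blank lattice the bound is $O(T^2\sqrt{W/N})$. In comparison, $N\ge W$ independent quantum particles spread uniformly over $W\ge2$ channels have a sampling error of order $\sqrt{W/N}$. The dependence on $N$ and $W$ is thus the same as in QM.

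\subsubsection{Schr\"odinger equation}

Take $\hbar=m=1$. Let $\Psi$ be a smooth normalized solution of
\begin{equation}
 i\,\partial_t\Psi=\tfrac12\big(-i\nabla-\mathbf A(x,t)\big)^2\Psi+V(x,t)\Psi,\qquad0\le t\le t^*,
 \label{eqn:schro}
\end{equation}
on the $d$-dimensional unit torus, where $V$ and $\mathbf A$ are arbitrary smooth real potentials. Let $X=1/\ell$ be the lattice spacing, with $\ell$ even and large enough. Let $\Pi_t(x)$ be the integral of $|\Psi(\cdot,t)|^2$ over the cube of side $X$ centred at the grid point $x$.

Appendix~\ref{app:schro} constructs a setting in which each channel belongs to a grid point, $g$ depends only on $\Psi(\cdot,0)$, and each $R_v$ depends only on the potentials within one spacing of $v$. Time advances in steps $X^6$, each made of $2d$ ages. Let $\nu_{N,t}$ be the frequency distribution of the first $N$ particles over the grid points at time $t$. \emph{Starting from a blank lattice, with the batches (\ref{eqn:growth}), at every lattice time $t\le t^*$,}
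\begin{equation}
 E\,\TV(\nu_{N,t},\Pi_t)\le C\Big(X^2+\frac{X^{-12-d/2}}{\sqrt N}\Big),
 \label{eqn:cont}
\end{equation}
\emph{where $C$ does not depend on $X$, $N$ or $t$.} Any accuracy $\varepsilon$ is therefore reached with a number of emissions polynomial in $1/\varepsilon$.

\subsubsection{Slits and ring}

Take $d=1$ and no potentials, and let $\Psi(x,0)=\sum_j\sqrt{p_j}\,e^{i\gamma_j}\chi(x-x_j)$. Here the $p_j$ sum to one, and $\chi$ is a smooth normalized profile whose translates do not overlap. Then (\ref{eqn:cont}) retrieves the density
\begin{equation}
 \Big|\sum_j\sqrt{p_j}\,e^{i\gamma_j}\chi_t(x-x_j)\Big|^2,
\end{equation}
where $\chi_t$ is the freely evolved profile. The fringes of \cite{s13} are the form this expression takes on the line, for equal phases, point sources and large times. Here arbitrary phases, finite widths and the near field are included. The same geometry describes a particle in a ring, and a constant $\mathbf A$ adds a magnetic flux through it.

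\section{Lattice training: accuracy and delay}\label{sec:training}

Suppose now that the setting may change between emissions, according to a sequence fixed in advance and not announced to the lattice. This section asks how quickly any model can adapt.

In a \emph{memory model}, the source and the sites have arbitrary memories, whose initial contents do not depend on the settings. Particles are emitted one at a time and carry arbitrary messages. The actions of a site may depend on the emission number, its own matrix and memory, the channel and message of the visiting particle, and random numbers. The same holds for the source, with $g$ in place of the matrix. Thus only particles carry information between sites, as in \cite{s13,dlm}. No limit is placed on storage or computation.

A model has \emph{accuracy $\varepsilon$ and delay $D$} if, for every sequence of settings that is constant after some emission $n_0\ge0$,
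\begin{equation}
 \frac1D\sum_{n=n_0+D+1}^{n_0+2D}E\,h(q_{n,\tau},P_\tau)^2\le\varepsilon^2\qquad\text{for all }\tau,
 \label{eqn:delay}
\end{equation}
where $P_\tau$ refers to the final setting. The model is given $D$ emissions to adapt and is judged on the next $D$. The criterion concerns conditional probabilities and contains no sampling error: in QM its left-hand side is zero for every $D$.

\emph{On the standard ring with $\ell\ge3$ and $T\ge3$, and for $0<\varepsilon\le1/50$, the smallest delay $D^*$ of a memory model with accuracy $\varepsilon$ satisfies}
\begin{equation}
 \frac{W}{60000\,\varepsilon^2}\ \le\ D^*\ \le\ \frac{3W}{\varepsilon^2}.
 \label{eqn:tradeoff}
\end{equation}
The proof is in Appendix~\ref{app:tradeoff}. The lower bound arises because channels of total amplitude of order $\varepsilon$ affect the fringes at order $\varepsilon$, whereas an accurate model can send only a fraction of order $\varepsilon^2$ of its particles to inspect them. The upper bound uses particles that carry a description of the whole apparatus.

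Two bits are enough to come close. \emph{On every lattice of Sect.~\ref{sec:lattice} and for $0<\varepsilon\le1/2$, the walk of Sect.~\ref{sec:motion}, started blank and run with constant batch size $L=\lceil600BW/\varepsilon^2\rceil$, has accuracy $\varepsilon$ and delay}
\begin{equation}
 D=BL\Big\lceil\log_2\frac{300Q}{\varepsilon^2}\Big\rceil=O\Big(\frac{T^4W}{\varepsilon^2}\log\frac T\varepsilon\Big).
 \label{eqn:ours}
\end{equation}
\emph{Each register entry and each tally then needs only $O(\log(TW/\varepsilon))$ bits.} This is shown in Appendix~\ref{app:ours}. For fixed $T$, the delay is optimal in $W$, and optimal in $\varepsilon$ up to a logarithm.

\section{Discussion and Future Work}\label{sec:disc}

Definite trajectories, integer counters and local exchanges suffice to reproduce the position statistics of a single particle in an arbitrary smooth potential. External forces, higher dimensions and the training of the lattice are all covered by the one estimate (\ref{eqn:main}).

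The model does not derive QM from nothing. The local matrices are inputs. The square in (\ref{eqn:move}) and the square root in (\ref{eqn:update}) are postulates, as are the decay laws of \cite{s13}. What is proved is that these local rules lead to the global probabilities, although no site is given the wavefunction and no particle carries an amplitude. The wavefunction appears as the limit of the signed square root of the traffic. Unlike in \cite{s13}, the lattice spacing is a free parameter and is not identified with a Compton length.

Nor is it claimed that nature works in this way. By (\ref{eqn:tradeoff}), every memory model lags behind QM after some changes of the apparatus, and the lag predicted by one such model was not found in experiment \cite{brida}. The results concern a single particle and offer no local account of Bell correlations.

The constants and the powers of $X$ in (\ref{eqn:cont}) have not been optimized. Two questions remain open. The first is how much of the factor $T^4$ in (\ref{eqn:ours}) is unavoidable when particles carry a bounded number of bits. The second is whether a counting rule with similar bounds can do without a common batch clock.

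\appendix
\section{Appendices}

\subsection{Derivation of (\ref{eqn:born})}\label{app:born}

The index $\tau$ is omitted. With (\ref{eqn:growth}) one has $\beta^K\le B/L_K$ and $L_K\ge B$. The right-hand side of (\ref{eqn:main}) is thus at most $A/L_K$, where $A:=153BW+9\Gamma$.

Group the batches into consecutive windows of $B$, and let $\Lambda_i:=L_{iB}$ be the last batch size in window $i$. Since $1+1/(2B)\le L_{k+1}/L_k\le1+1/B$, one has $\frac32\Lambda_i\le\Lambda_{i+1}\le e\Lambda_i$. If particle $N$ lies in window $i$, then (\ref{eqn:main}), (\ref{eqn:single}) and the Cauchy--Schwarz inequality give
\[
 \sum_{n\le N}E\,h(q_n,P)\le\sum_{i'\le i}B\Lambda_{i'}\sqrt{A/\Lambda_{i'}}\le5.5\,B\sqrt{A\Lambda_i}.
\]
If $i\ge2$, window $i-1$ alone contains at least $B\Lambda_i/e^2$ particles, so $\Lambda_i\le e^2N/B$. The mean $\bar q:=N^{-1}\sum_{n\le N}q_n$ then satisfies
\[
 E\,\TV(\bar q,P)\le15\sqrt{AB/N}.
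\]
If $i=1$, this is trivial because $N\le eB^2\le AB$.

The vector $N(\nu_N-\bar q)$ is a sum of $N$ martingale differences, each with mean squared norm at most one. Hence $E\,\TV(\nu_N,\bar q)\le\frac12\sqrt{W/N}$. The two estimates add up to at most $16\sqrt{AB/N}$, which implies (\ref{eqn:born}).

Finally, $\sum_kE\|s^k-\psi\|^2\le\sum_iBA/\Lambda_i<\infty$. As $q_n$ is constant within a batch, (\ref{eqn:single}) shows that $q_n\to P$ almost surely. The strong law for bounded martingale differences then gives $\nu_N\to P$ almost surely.

\subsection{Derivation of (\ref{eqn:cont})}\label{app:schro}

The construction is a standard product formula, see e.g.\ \cite{product}. Let $e_1,\dots,e_d$ be the coordinate vectors. Let $H(t)$ be the Hermitian nearest-neighbour matrix on the grid with entries
\[
 H_{x,x}=\frac d{X^2}+V(x,t)+\frac{|\mathbf A(x,t)|^2}2,\qquad
 H_{x,x+Xe_a}=-\frac1{2X^2}+\frac{i\,\mathbf A_a(x+Xe_a/2,t)}{2X}.
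\]
Let $\varphi(t)$ be the restriction of $X^{d/2}\Psi(\cdot,t)$ to the grid. The differences are centred, so Taylor's formula and (\ref{eqn:schro}) give $\|i\dot\varphi-H\varphi\|=O(X^2)$. With $\theta:=X^6$,
\begin{equation}
 \varphi(t+\theta)=(I-i\theta H(t))\varphi(t)+O(\theta X^2).
 \label{eqn:taylor}
\end{equation}

The edges of the grid split into $2d$ perfect matchings, according to direction and parity. Sharing the diagonal equally, write $H=\sum_{r=1}^{2d}H_r$, where $H_r$ is a direct sum of Hermitian $2\times2$ blocks on matching $r$ and $\|H_r\|=O(X^{-2})$. Round the real and imaginary parts of the block entries to rationals within $X^2$, keeping the blocks Hermitian, and call the result $\tilde H_r$. The matrix
\[
 U_r:=(I-i\theta\tilde H_r/2)(I+i\theta\tilde H_r/2)^{-1}
\]
is a direct sum of $2\times2$ unitaries with rational real and imaginary parts. Since $\theta^2X^{-4}=\theta X^2$,
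\begin{equation}
 U_{2d}\cdots U_1=I-i\theta H(t)+O(\theta X^2)
 \label{eqn:trotter}
\end{equation}
in operator norm.

Each factor $U_r$ is one age of the lattice, with one complex mode per grid point. The block acting on $\{x,x+Xe_a\}$ is the matrix of the site at position $x$. A particle then moves by at most one spacing in each coordinate per step, and $W=2X^{-d}$, $T=2d\lfloor t^*/\theta\rfloor$.

Since $\|\varphi(0)\|=1+O(X^2)$, an integer vector $g$ can be chosen with $\|\psi_0-\varphi(0)\|=O(X^2)$. By unitarity, the errors in (\ref{eqn:taylor}) and (\ref{eqn:trotter}) at most add over the time steps. Thus $\|\psi_{2dt/\theta}-\varphi(t)\|=O(X^2)$. The midpoint rule gives $\sum_x|\Pi_t(x)-|\varphi(t)(x)|^2|=O(X^2)$. The quantum distribution on the lattice is therefore within $O(X^2)$ of $\Pi_t$ in total variation. Now apply (\ref{eqn:born}) with $\Gamma=0$ and $B=O(X^{-12})$, noting that merging channels cannot increase the total variation.

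\subsection{Derivation of (\ref{eqn:tradeoff})}\label{app:tradeoff}

\subsubsection{Lower bound}

Choose positive rationals $c,\sigma$ with $c^2+\sigma^2=1$ and $20\varepsilon\le\sigma\le21\varepsilon$. Place $M:=\lfloor\ell/2\rfloor\ge W/18$ interferometers on disjoint pairs of positions $\{2i,2i+1\}$, each fed with amplitude $M^{-1/2}$.

The site $(2i,1)$ sends the relative amplitude $c$ to $(2i,2)$ and $\sigma$ to $(2i+1,2)$. The latter site, called \emph{switch} $i$, multiplies its amplitude by a sign $\eta_i$. Both arms then enter $(2i,3)$, where an orthogonal matrix produces the two outputs
\[
 \frac1{5\sqrt M}\big(3c+4\eta_i\sigma,\ 4c-3\eta_i\sigma\big).
\]
Both entries are positive, so they are the square roots of the quantum probabilities. Reversing $\eta_i$ moves this vector by $2\sigma/\sqrt M$. Complete the matrices to rational orthogonal ones, in such a way that only the matrix of switch $i$ depends on $\eta_i$.

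Take a model with accuracy $\varepsilon$ and delay $D$. For each $\eta\in\{\pm1\}^M$, consider the run in which all signs are $+1$ for the first $D$ emissions and equal to $\eta$ afterwards. Let $w_{n,i}$ be the probability that particle $n$ enters switch $i$, conditional on the earlier trajectories. The quantum probability of entering some switch is $\sigma^2$, so the triangle inequality gives
\[
 \Big(\sum_iw_{n,i}\Big)^{1/2}\le\sigma+h(q_{n,1},P_1).
\]
The number $\bar w_n:=E\sum_iw_{n,i}$ does not depend on $\eta$, because no information returns from the switches to earlier ages. Apply (\ref{eqn:delay}) to the run with all signs $+1$, once with $n_0=0$ and once with $n_0=D$. By Minkowski's inequality,
\begin{equation}
 \frac1D\sum_{n=D+1}^{2D}\bar w_n\le(\sigma+\varepsilon)^2,\qquad
 \frac1D\sum_{n=2D+1}^{3D}\bar w_n\le(\sigma+\varepsilon)^2 .
 \label{eqn:visits}
\end{equation}

Now draw $\eta$ uniformly, and $n$ uniformly from $\{2D+1,\dots,3D\}$. Let $\pi$ be the list of channels followed by the first $n-1$ particles. Let $\mathcal U_i$ be the event that none of the particles $D+1,\dots,n-1$ enters switch $i$. By (\ref{eqn:visits}),
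\begin{equation}
 f:=1-\frac1M\sum_i\Pr(\mathcal U_i)\le\frac{2D(\sigma+\varepsilon)^2}M .
 \label{eqn:f}
\end{equation}

Let $\eta^i$ be $\eta$ with sign $i$ reversed. With the same random numbers, the runs $\eta$ and $\eta^i$ coincide outside switch $i$ until a particle later than the $D$-th enters that switch. Hence every $\pi\in\mathcal U_i$ has the same probability in both runs. Given such a $\pi$, every trajectory of particle $n$ that avoids the switch has the same probability in both runs, and $w_{n,i}$ is also the same. The two conditional distributions at age $3$ thus differ by at most $2w_{n,i}$ in the sum of absolute values. Their Hellinger distance is at most $\sqrt{2w_{n,i}}$.

Let $\Delta_i(\eta,n,\pi)$ be the norm of $\sqrt{q_{n,3}}-\sqrt{P_3}$ on the two outputs of interferometer $i$, in run $\eta$. On $\mathcal U_i$, the triangle inequality gives
\[
 \frac{2\sigma}{\sqrt M}\le\Delta_i(\eta,n,\pi)+\Delta_i(\eta^i,n,\pi)+\sqrt{2w_{n,i}} .
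\]
Apply the seminorm $(Y_i)\mapsto\big(\sum_iE[Y_i^2\mathbf 1_{\mathcal U_i}]\big)^{1/2}$ to both sides. The first two terms on the right have equal seminorms, because $\eta\mapsto\eta^i$ preserves probabilities on $\mathcal U_i$. Each is at most $\varepsilon$, by (\ref{eqn:delay}) with $n_0=D$. The third is bounded by (\ref{eqn:visits}). Therefore
\[
 2\sigma\sqrt{1-f}\le2\varepsilon+\sqrt2\,(\sigma+\varepsilon)\le1.6\,\sigma ,
\]
so $f\ge1/3$. With (\ref{eqn:f}) and $\sigma+\varepsilon\le22\varepsilon$, this gives $D\ge M/(2904\,\varepsilon^2)\ge W/(60000\,\varepsilon^2)$.

\subsubsection{Upper bound}

Let $p:=\lceil2/\varepsilon^2\rceil$ and make every $p$-th particle a surveyor that travels at constant velocity. The surveyors cycle through the $3\ell$ straight lines of the lattice: first those of velocity $-1$, then $0$, then $+1$. A surveyor records $g$ and the matrices it meets, stamped with the emission number. At each site, the surveyor and the site pool their records and keep the most recent ones.

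The steps of any lattice path can be sorted by velocity without changing its endpoints. Hence, after one complete cycle that starts later than $n_0$, every site knows the current $g$ and all the current matrices in its backward cone. It can then solve (\ref{eqn:qm}) for its outgoing channels. The source and the sites route the other particles with probabilities proportional to $\psi_\tau(j)^2$, and arbitrarily when these are unknown or all zero. By induction on $\tau$, those particles have $q_{n,\tau}=P_\tau$.

Any $D:=6\ell p\le3W/\varepsilon^2$ consecutive emissions contain a complete cycle. Since $h^2\le2$, the surveyors contribute at most $2/p\le\varepsilon^2$ to (\ref{eqn:delay}).

\subsection{Derivation of (\ref{eqn:ours})}\label{app:ours}

Whatever the sequence of settings, the vector $\rt(n)$ over the channels of one age has norm at most $\sqrt L$. By (\ref{eqn:update}), if the registers of one age have joint norm $\rho$, their next joint norm is at most $\beta\rho+2\sqrt L+\frac12\sqrt W$. Since $L\ge W$ and the lattice starts blank, this norm never exceeds $\frac52(B+1)\sqrt L\le3B\sqrt L$. The tallies are at most $L$ in absolute value. This proves the statement on the number of bits.

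Let $\kappa:=\lceil\log_2(300Q/\varepsilon^2)\rceil$. Number the batches from the first one that lies entirely after emission $n_0$, and apply (\ref{eqn:main}) conditionally on the registers at its start, with $\Gamma\le3B\sqrt L$. As $\beta^B\le1/2$, for $K\ge\kappa B$ the right-hand side is at most
\[
 \frac{150BW}L+75\,Q\,2^{-\kappa}\le\frac{\varepsilon^2}2 .
\]
With $D=\kappa BL$, the emissions $n_0+D+1,\dots,n_0+2D$ are covered by the $\kappa+1$ windows of $B$ batches that end at $K=\kappa B,(\kappa+1)B,\dots,2\kappa B$. By (\ref{eqn:single}), the left-hand side of (\ref{eqn:delay}) is at most $\frac{\kappa+1}\kappa\cdot\frac{\varepsilon^2}2\le\varepsilon^2$.

\end{document}
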